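\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}

\newcommand{\Hmod}[1]{\widetilde{\mathsf H}_{#1}}
\newcommand{\hrow}[1]{\widetilde{\mathsf h}_{#1}}
\newcommand{\qq}[1]{(q;q)_{#1}}
\newcommand{\Th}{\Theta}
\newcommand{\LT}{\mathrm{LT}}
\newcommand{\Pop}{\boldsymbol{\Pi}}
\newcommand{\LLT}{\mathcal{G}}
\newcommand{\bfsdeg}{\mathrm{bdeg}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\coinv}{\operatorname{coinv}}
\newcommand{\dinv}{\operatorname{dinv}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Lq}{\Lambda_{\mathbb Q(q)}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
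\newcommand{\bw}{\mathbf w}

\title[A short proof of the LLT expansion of Theta operators]
{A short proof of the LLT expansion of Theta operators at $t=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haglund and Tewari expanded $\Th_{\mathsf p_\mu}\Hmod{(a)}|_{t=1}$ in
vertical-strip LLT polynomials and deduced that Macdonald cumulants of single
rows are Schur positive. We give a short proof of their expansion by reading
both sides off one explicit quotient of series. On the operator side the
quotient is a logarithmic derivative coming from the Macdonald Cauchy
identity. On the combinatorial side it solves the recursion obtained by
deleting one vertex from a plane tree. Their elementary expansion, derivation
law and cumulant formula follow in a few lines each.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The modified Macdonald polynomials $\Hmod\mu$ are a basis of the ring
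$\Lambda$ of symmetric functions with coefficients in $\mathbb Q(q,t)$, and
they are Schur positive by a theorem of Haiman \cite{Hai01}. Do\l{}\k{e}ga
\cite{Dol17} conjectured that this positivity extends to their cumulants
$\kappa(\lambda^1,\dots,\lambda^r)$. Kowalski \cite{Kow20} proved the
conjecture when each $\lambda^i$ is a single box, and Haglund and Tewari
\cite{HT} recently proved it when each $\lambda^i$ is a single row. They did
so by computing, at $t=1$, the action of the Theta operators $\Th_f$ of
D'Adderio, Iraci and Vanden Wyngaerd \cite{DIV} on the functions
$\hrow a\coloneqq\Hmod{(a)}$.

This paper gives a simpler proof of their main theorem, together with the
other results announced in their introduction. We first state those results.
All notation is defined in Section~\ref{sec:prelim}.

\subsection{The tree expansions}
The main theorem of \cite{HT} is \eqref{eq:mainp} below. In it $\LLT(T)$ is
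the vertical-strip LLT polynomial of a plane tree $T$, and $\bfsdeg(T)$ lists
the nonzero out-degrees of $T$ in breadth-first order.

\begin{thm}[{\cite[Thms.~1.3 and~1.5]{HT}}]\label{thm:main}
Let $a\ge1$ and let $\mu=(\mu_1,\dots,\mu_r)$ and $\lambda$ be partitions.
Then
\begin{align}
\Th_{\mathsf p_\mu}\hrow a\big|_{t=1}
&=\sum_{(B_1,\dots,B_s)}\ \sum_{\bfsdeg(T)=(a,\mu(B_1),\dots,\mu(B_s))}\LLT(T),
\label{eq:mainp}\\
\Th_{\mathsf e_\lambda}\hrow a\big|_{t=1}
&=\sum_{S\in\LT^{(a)}_\lambda}\LLT(S).\label{eq:maine}
\end{align}
The outer sum in \eqref{eq:mainp} is over the ordered set partitions of
$\{1,\dots,r\}$, with $\mu(B)=\sum_{i\in B}\mu_i$. The sum in
\eqref{eq:maine} is over the $a$-trees with a sibling-increasing labeling of
content $\lambda$.
\end{thm}

\subsection{Derivations and cumulants}
The next theorem is a step toward \eqref{eq:mainp} in \cite{HT}. Here it is a
by-product.

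\begin{thm}[{\cite[Thm.~1.2]{HT}}]\label{thm:der}
For $k\ge1$ let $D_k$ be the derivation of $\Lq$ with
$D_k\hrow m=(\hrow{m+k}-\hrow m\hrow k)/(q^k-1)$ for $m\ge1$. Then
$\Th_{\mathsf p_k}|_{t=1}=D_k$ in positive degree, and the $D_k$ commute with
one another.
\end{thm}

The application to Do\l{}\k{e}ga's conjecture reads as follows.

\begin{thm}[{\cite[(1.1) and Cor.~1.4]{HT}}]\label{thm:cum}
For $a\ge1$ and every partition $\mu=(\mu_1,\dots,\mu_r)$,
\[
\kappa(\mu_1,\dots,\mu_r,a)
=[\mu_1]_q\cdots[\mu_r]_q\;\Th_{\mathsf p_\mu}\hrow a\big|_{t=1}.
\]
Thus every Macdonald cumulant of single rows lies in the
$\mathbb Z_{\ge0}[q]$-span of the vertical-strip LLT polynomials, and in
particular is Schur positive.
\end{thm}

\subsection{A quotient of series}
Take a second alphabet $Y$ and put
\begin{equation}\label{eq:Z}
\mathsf g_n\coloneqq\mathsf h_n\Big[\frac{Y}{q-1}\Big],
\qquad
Z_a\coloneqq\sum_{n\ge0}\mathsf g_n\,\hrow{n+a}[X]\qquad(a\ge0).
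\end{equation}
For a tree with $\bfsdeg(T)=(a,d_1,\dots,d_s)$ put
$\mathsf h_T\coloneqq\mathsf h_{d_1}\cdots\mathsf h_{d_s}$. We obtain
Theorem~\ref{thm:main} by extracting coefficients from the following pair of
identities.

\begin{thm}\label{thm:quotient}
For every $a\ge1$, with $T$ running over the $a$-trees,
\[
\sum_\lambda\mathsf m_\lambda[Y]\;\Th_{\mathsf h_\lambda}\hrow a\big|_{t=1}
\;=\;\frac{Z_a}{Z_0}
\;=\;\sum_{T}\mathsf h_T[Y]\,\LLT(T).
\]
\end{thm}

The equality of the outer members is equivalent to Theorem~\ref{thm:main};
compare \cite[Prop.~6.5 and Rem.~6.7]{HT}. The simplification comes from the
middle member, which is easy to reach from either side. The first equality
holds because a twisted Macdonald Cauchy kernel specializes to $\log Z_0$.
The second holds because both sides, refined by a word of length $a$, obey the
same recursion.

The proof in \cite{HT}, which is the only earlier one we know, has five
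stages. It computes the matrix of $\Th_{\mathsf p_k}|_{t=1}$, defines an
auxiliary family $\Gamma_\alpha$, proves an insertion rule for
$D_k\Gamma_\alpha$, expands $\Gamma_\alpha$ over trees by a telescoping sum
over leaves, and iterates the insertion rule along ordered set partitions.
None of these stages is needed here. We retain two elementary ingredients and
prove both: a limit of hook products (in Lemma~\ref{lem:log}) and an identity
for words (Lemma~\ref{lem:rotate}). No result of \cite{HT} is assumed.

Several of the ideas have precedents. Iraci and Romero \cite{IR} computed the
limit just mentioned, and they study Theta operators through the basis
$\Pop\,\mathsf e_\lambda^\ast$; we use the power-sum analogue of that basis.
For $a=1$ and the subscripts $\mathsf e_1^n$, the logarithm and the quotient
occur in work of D'Adderio, Iraci, Le Borgne, Romero and Vanden Wyngaerd
\cite[\S\S4--5]{DILRVW}, who match $\Th_{\mathsf e_1^n}\mathsf e_1|_{t=1}$
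with a series from \cite{GLRV}. The second equality of
Theorem~\ref{thm:quotient} is a colored analogue of the quotient formula in
the $q$-Lagrange inversion of Garsia \cite{Gar} and Gessel \cite{Ges}. Novelli
and Thibon \cite[\S4]{NT} verify that formula with essentially the convolution
\eqref{eq:conv} used below. Finally, the move on trees in
Lemma~\ref{lem:treerec} is the familiar cycling of the first section of a
parking function, used for example by Garsia, Xin and Zabrocki \cite{GXZ}.

\subsection{Outline}
Section~\ref{sec:prelim} collects definitions and the classical facts we
quote. Sections~\ref{sec:theta} and~\ref{sec:trees} are independent of each
other and prove the two halves of Theorem~\ref{thm:quotient}.
Theorem~\ref{thm:main} is deduced in Section~\ref{sec:expansions}, and
Theorems~\ref{thm:der} and~\ref{thm:cum} in Section~\ref{sec:cum}.

\section{Preliminaries and notation}\label{sec:prelim}

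As usual $[k]_q=(q^k-1)/(q-1)$ and $\qq k=(1-q)\cdots(1-q^k)$. A partition
$\nu$ has $\ell(\nu)$ parts, of which $m_i(\nu)$ equal $i$.

\subsection{Words}
Words have positive integer letters and may be empty. We write $|\bw|$ for the
length of $\bw$ and denote concatenation by juxtaposition. Set
\[
\coinv(\bw)=\#\{i<j:w_i<w_j\},\qquad
\mathbf x^{\bw}=\prod_ix_{w_i},\qquad
\wt(\bw)=q^{\coinv(\bw)}\mathbf x^{\bw}.
\]
Given a letter $c$, let $n_c(\bw)$ be the number of letters of $\bw$ greater
than $c$. Write $\bw\succ c$ if $\bw$ is empty or $w_1>c$. Put
$\epsilon_c(\bw)=|\bw|$ if $\bw\succ c$, and $\epsilon_c(\bw)=0$ otherwise.
The following lemma is a bijective form of \cite[Lem.~2.1]{HT}.

\begin{lem}\label{lem:rotate}
For each $c$ there is a permutation $\bw\mapsto\bw'$ of the set of words such
that $\bw'$ is a rearrangement of $\bw$ and
\[
\coinv(\bw')+n_c(\bw')=\coinv(\bw)+\epsilon_c(\bw).
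\]
\end{lem}

\begin{proof}
Call a letter large if it exceeds $c$, and small otherwise. A word is
determined by its subword of large letters, its subword of small letters, and
the pattern of large and small positions. To get $\bw'$, keep both subwords
and move the first entry of the pattern to the end. This is invertible.
Coinversions within either subword are unchanged, and the other coinversions
are the pairs of a small position and a later large one. Moving a large entry
creates $|\bw|-n_c(\bw)$ such pairs, and moving a small entry destroys
$n_c(\bw)$ of them.
\end{proof}

\subsection{Plane trees and their LLT polynomials}
The conventions are those of \cite{HT}. An \emph{$a$-tree} is a finite rooted
tree in which the root has $a$ children and the children of every vertex are
ordered from left to right. We allow $a=0$. The vertices other than the root
are \emph{active}. Depth is distance from the root, and the out-degree of a
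vertex is its number of children. Breadth-first order sorts the vertices by
depth and then from left to right. Depth-first order lists a vertex and then
the subtrees of its children from left to right.

A \emph{valid coloring} $\mathbf c$ of $T$ gives each active vertex $y$ a
positive integer $c_y$, so that every active non-leaf has a smaller color than
its leftmost child. Let $\dinv(\mathbf c)$ count the pairs of active vertices
$y,z$, with $y$ before $z$ in depth-first order, such that
\[
\depth(y)=\depth(z)\ \text{ and }\ c_y<c_z,
\qquad\text{or}\qquad
\depth(y)=\depth(z)+1\ \text{ and }\ c_y>c_z.
\]
These pairs are called \emph{primary} and \emph{secondary} respectively. With
$\wt(\mathbf c)=q^{\dinv(\mathbf c)}\prod_yx_{c_y}$, the vertical-strip LLT
polynomial of $T$ is the sum $\LLT(T)=\sum_{\mathbf c}\wt(\mathbf c)$ over
valid colorings. It is a Schur positive symmetric function
\cite[Prop.~5.3.1]{HHLRU}. We use this positivity only for the last assertion
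of Theorem~\ref{thm:cum}.

A \emph{sibling-increasing labeling} of \emph{content} $\lambda$ labels the
vertices of depth at least $2$, using the label $i$ exactly $\lambda_i$ times,
so that the labels of siblings increase strictly from left to right. The set
of $a$-trees so labeled is $\LT^{(a)}_\lambda$, and $\LLT(S)$ ignores the
labels of $S$.

\subsection{Macdonald polynomials and Theta operators}
We use plethystic notation as in \cite{Hag08}, with $X=x_1+x_2+\cdots$. A
subscript on $\Lambda$ names the ring of coefficients, and $\Lambda^+$
consists of the symmetric functions with zero constant term. Let
$R\subset\mathbb Q(q,t)$ be the ring of rational functions in $t$ over
$\mathbb Q(q)$ without a pole at $t=1$. Its units are its elements that do not
vanish at $t=1$. An expression with coefficients in $R$ is \emph{regular}, and
can be specialized at $t=1$.

Let $M=(1-q)(1-t)$ and $f^\ast=f[X/M]$. In terms of the arm $a(z)$, leg
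$l(z)$, coarm $a'(z)$ and coleg $l'(z)$ of the cells $z$ of $\nu$, set
\[
\Pi_\nu=\prod_{z\ne(0,0)}\big(1-q^{a'(z)}t^{l'(z)}\big),\qquad
w_\nu=\prod_z\big(q^{a(z)}-t^{l(z)+1}\big)\big(t^{l(z)}-q^{a(z)+1}\big).
\]
The Theta operators on $\Lambda^+$ are $\Th_f=\Pop f^\ast\Pop^{-1}$, where
$\Pop\Hmod\nu=\Pi_\nu\Hmod\nu$. We quote three classical facts.

\begin{enumerate}[label=\textup{(M\arabic*)},ref=\textup{(M\arabic*)}]
\item\label{it:cauchy} The Macdonald Cauchy identity \cite{GHT},
\cite[Ch.~2]{Hag08}:
\[
\mathsf e_n[XY/M]=\sum_{\nu\vdash n}\frac{\Hmod\nu[X]\,\Hmod\nu[Y]}{w_\nu}.
\]
\item\label{it:t1} We have $\hrow n=\qq n\,\mathsf h_n[X/(1-q)]$. Each
$\Hmod\nu$ is regular, and its value at $t=1$ is
$\hrow\nu\coloneqq\prod_j\hrow{\nu_j}$ \cite[(2.4)]{BGHT}.
\item\label{it:words} We have $\hrow n=\sum_{|\bw|=n}\wt(\bw)$. Coefficient by
coefficient, this is MacMahon's formula for the $q$-multinomial coefficient
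\cite[Prop.~1.7.1]{EC1}.
\end{enumerate}
By \ref{it:t1}, the $\hrow n$ with $n\ge1$ freely generate the algebra $\Lq$.

\subsection{Cumulants}
For positive integers $a_1,\dots,a_r$ with $r\ge1$, put
$a(B)=\sum_{i\in B}a_i$ and
\begin{equation}\label{eq:cumdef}
\varkappa(a_1,\dots,a_r)
=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}\hrow{a(B)},
\end{equation}
where $\sigma$ runs over the set partitions of $\{1,\dots,r\}$ and has
$|\sigma|$ blocks. The Macdonald cumulant of the rows $(a_1),\dots,(a_r)$ is
$\kappa(a_1,\dots,a_r)=(q-1)^{1-r}\varkappa(a_1,\dots,a_r)$.

\section{Theta operators at \texorpdfstring{$t=1$}{t=1} and the Cauchy kernel}
\label{sec:theta}

We work with symmetric functions in $X$ and $Y$, completed with respect to the
degree in $Y$. Since $Z_0|_{Y=0}=1$, both $1/Z_0$ and $\log Z_0$ make sense.
Write $\langle A,f\rangle_Y$ for the Hall inner product of $A$ with $f[Y]$ in
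the alphabet $Y$. Let $\Phi$ be the $\mathbb Q(q)$-algebra homomorphism on
$\Lq$ defined by
\[
\Phi(\hrow a)=Z_a/Z_0\qquad(a\ge1).
\]
As $Z_a|_{Y=0}=\hrow a$, we have $\Phi(G)|_{Y=0}=G$ for every $G$.

The adjoint of multiplication by $(q^k-1)\mathsf p_k[Y]$ is the derivation
$\partial_k=k(q^k-1)\,\partial/\partial\mathsf p_k[Y]$. From
\[
\sum_{n\ge0}\mathsf g_n\zeta^n
=\exp\sum_{k\ge1}\frac{\mathsf p_k[Y]\,\zeta^k}{k(q^k-1)}
\]
we get $\partial_k\mathsf g_n=\mathsf g_{n-k}$, read as $0$ for $n<k$. Hence
$\partial_kZ_a=Z_{a+k}$. The chain rule for higher derivatives (Fa\`a di
Bruno's formula) now gives, for $r\ge1$,
\begin{equation}\label{eq:chain}
\partial_{a_1}\cdots\partial_{a_r}\log Z_0
=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{B\in\sigma}\frac{Z_{a(B)}}{Z_0}
=\Phi\big(\varkappa(a_1,\dots,a_r)\big).
\end{equation}
The next lemma connects this logarithm with Macdonald polynomials. In it
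$\Pop$ acts on the alphabet $X$.

\begin{lem}\label{lem:log}
The series $K\coloneqq(t-1)\sum_{n\ge1}\Pop\,\mathsf h_n[XY/M]$ is regular,
and $K|_{t=1}=\log Z_0$.
\end{lem}

\begin{proof}
Replacing $Y$ by $-Y$ in \ref{it:cauchy} gives
\[
K=\sum_{\nu\ne\varnothing}(-1)^{|\nu|}\,\frac{(t-1)\Pi_\nu}{w_\nu}\,
\Hmod\nu[X]\,\Hmod\nu[-Y].
\]
We evaluate the fraction as in \cite[\S4]{IR} and \cite[Lem.~3.2]{HT}. Write
$\ell=\ell(\nu)$ and $m_i=m_i(\nu)$. The factors of $\Pi_\nu$ that vanish at
$t=1$ are those with $a'(z)=0$. The factors of $w_\nu$ that vanish are the
$q^{a(z)}-t^{l(z)+1}$ with $a(z)=0$. Together with $t-1$ they contribute
\[
\frac{(t-1)\,(t;t)_{\ell-1}}{\prod_i(t;t)_{m_i}}
\ \xrightarrow[t\to1]{}\ -\frac{(\ell-1)!}{\prod_im_i!}.
\]
In all other factors we may set $t=1$, and a row of length $n$ then
contributes
\[
\frac{\prod_{j=1}^{n-1}(1-q^j)}{\prod_{j=1}^{n-1}(q^j-1)\,\prod_{j=1}^{n}(1-q^j)}
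=\frac{(-1)^{n-1}}{\qq n}.
\]
Now use \ref{it:t1}, noting that $\hrow n[-Y]=\qq n\,\mathsf g_n$. We find
that $K$ is regular and
\[
K\big|_{t=1}
=\sum_{\nu\ne\varnothing}\frac{(-1)^{\ell-1}}{\ell}\,
\frac{\ell!}{\prod_im_i!}\prod_{j=1}^{\ell}\mathsf g_{\nu_j}\hrow{\nu_j}
=\sum_{\ell\ge1}\frac{(-1)^{\ell-1}}{\ell}(Z_0-1)^\ell=\log Z_0.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:theta}
If $f\in\Lq$ and $G\in\Lambda_R^+$, then $\Th_fG$ is regular and
\[
(\Th_fG)\big|_{t=1}=\big\langle\Phi(G|_{t=1}),f\big\rangle_Y.
\]
\end{thm}

\begin{proof}
For a nonempty partition $\mu=(\mu_1,\dots,\mu_r)$ let
\[
P_\mu=\prod_i(q^{\mu_i}-1)\,\mathsf p_{\mu_i},
\qquad
C_\mu=(t-1)\,\Pop P_\mu^\ast.
\]
The definition of $\Th_f$ and the ordinary Cauchy identity give
\[
\Th_fC_\mu=(t-1)\,\Pop(fP_\mu)^\ast=\langle K,fP_\mu\rangle_Y
=\langle\partial_{\mu_1}\cdots\partial_{\mu_r}K,f\rangle_Y.
\]
By Lemma~\ref{lem:log} and \eqref{eq:chain} this is regular, with value
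$\langle\Phi(\varkappa(\mu)),f\rangle_Y$ at $t=1$. Taking $f=1$ shows that
$C_\mu$ is regular with $C_\mu|_{t=1}=\varkappa(\mu)$. So the theorem holds
for $G=C_\mu$, and hence for all $R$-linear combinations of the $C_\mu$.

These combinations exhaust $\Lambda_R^+$. Indeed, by \eqref{eq:cumdef},
$\varkappa(\mu)$ is $\pm(r-1)!\,\hrow\mu$ plus a combination of $\hrow\nu$
with $\ell(\nu)<r$. The matrix expressing $\{C_\mu\}_{\mu\vdash n}$ in the
$R$-basis $\{\hrow\nu\}_{\nu\vdash n}$ therefore specializes at $t=1$ to a
triangular matrix with nonzero diagonal entries, so its determinant is a unit
of $R$.
\end{proof}

\section{An LLT expansion of \texorpdfstring{$Z_a/Z_0$}{the quotient}}
\label{sec:trees}

The \emph{top word} of a colored tree lists the colors of the children of the
root from left to right. For a word $\bu$ define
\[
F(\bu)=\sum_{(T,\mathbf c)}\mathsf h_T[Y]\,\wt(\mathbf c),
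\qquad
Z(\bu)=\sum_{\bw}\mathsf g_{|\bw|}\,\wt(\bu\bw).
\]
The first sum is over the validly colored trees with top word $\bu$, and the
second is over all words. Here $\mathsf h_T$ has one factor $\mathsf h_d$ for
each active vertex of out-degree $d$, so $F(\varnothing)=1$. Both $F(\bu)$ and
$Z(\bu)$ are formal power series in $x_1,x_2,\dots$ whose coefficients are
symmetric functions of $Y$. Both are divisible by $\mathbf x^{\bu}$, so the
infinite sums below converge formally. We show that they satisfy the same
recursion.

\begin{lem}\label{lem:treerec}
For every letter $c$ and word $\bu$,
\[
F(c\bu)=x_c\,q^{n_c(\bu)}\sum_{\bv\succ c}\mathsf h_{|\bv|}[Y]\,F(\bu\bv).
\]
\end{lem}

\begin{proof}
In a validly colored tree with top word $c\bu$, let $\rho$ be the first child
of the root and let $\bv$ list the colors of the children of $\rho$. Validity
at $\rho$ says exactly that $\bv\succ c$. Delete $\rho$ and attach the
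subtrees of its children to the root, in order, to the right of the remaining
subtrees. For each fixed $\bv\succ c$ this is a bijection onto the validly
colored trees with top word $\bu\bv$.

The vertex $\rho$ carried the factors $x_c$ and $\mathsf h_{|\bv|}[Y]$. Being
the first active vertex and of depth $1$, it belonged to $n_c(\bu)$ primary
pairs and no secondary pair. We check that the rest of $\dinv$ is unchanged.
This is clear for two vertices that both move or both stay. Suppose $y$ moves
and $z$ stays, and let $d=\depth(y)-\depth(z)$ in the original tree. There $y$
precedes $z$, so the pair counts exactly when
\[
d=0\ \text{ and }\ c_y<c_z,\qquad\text{or}\qquad d=1\ \text{ and }\ c_y>c_z.
\]
After the move $z$ precedes $y$ and the depth of $y$ has dropped by one. The
same two conditions now say that the pair is secondary or primary,
respectively.
\end{proof}

\begin{lem}\label{lem:wordrec}
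For every letter $c$ and word $\bu$,
\[
Z(c\bu)=x_c\,q^{n_c(\bu)}\sum_{\bv\succ c}\mathsf h_{|\bv|}[Y]\,Z(\bu\bv).
\]
\end{lem}

\begin{proof}
Since $Y+Y/(q-1)=qY/(q-1)$, we have
\begin{equation}\label{eq:conv}
\sum_{b=0}^n\mathsf h_b[Y]\,\mathsf g_{n-b}=q^n\,\mathsf g_n.
\end{equation}
Expand each $Z(\bu\bv)$ in the sum over $\bv$. A given word $\bu\bw$ arises
once for each prefix $\bv$ of $\bw$ with $\bv\succ c$, and does so with
coefficient $\mathsf h_{|\bv|}[Y]\,\mathsf g_{|\bw|-|\bv|}$. If $\bw\succ c$,
then every prefix qualifies and \eqref{eq:conv} applies. Otherwise only the
empty prefix qualifies. Therefore
\[
\sum_{\bv\succ c}\mathsf h_{|\bv|}[Y]\,Z(\bu\bv)
=\sum_{\bw}\mathsf g_{|\bw|}\,q^{\epsilon_c(\bw)}\wt(\bu\bw)
=\sum_{\bw}\mathsf g_{|\bw|}\,q^{n_c(\bw)}\wt(\bu\bw).
\]
The second equality is Lemma~\ref{lem:rotate}, because rearranging $\bw$ does
not change the number of coinversions between $\bu$ and $\bw$. To finish,
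multiply by $x_cq^{n_c(\bu)}$ and use
$\wt(c\bu\bw)=x_c\,q^{n_c(\bu)+n_c(\bw)}\wt(\bu\bw)$.
\end{proof}

\begin{thm}\label{thm:trees}
For every $a\ge1$ we have $Z_a/Z_0=\sum_T\mathsf h_T[Y]\,\LLT(T)$, where $T$
runs over the $a$-trees.
\end{thm}

\begin{proof}
By \ref{it:words} we have $\sum_{|\bu|=a}Z(\bu)=Z_a$ and $Z(\varnothing)=Z_0$.
The tree sum is $\sum_{|\bu|=a}F(\bu)$. It is therefore enough to show that
$E(\bu)\coloneqq Z(\bu)-F(\bu)Z_0$ vanishes for all $\bu$. We have
$E(\varnothing)=0$, and $E$ satisfies the recursion of
Lemmas~\ref{lem:treerec} and~\ref{lem:wordrec}. If no $E(\bu)$ has a term of
$X$-degree below $d$, then the factor $x_c$ in that recursion shows that none
has a term of $X$-degree below $d+1$. By induction on $d$, all the $E(\bu)$
are zero.
\end{proof}

\section{Power-sum and elementary subscripts}\label{sec:expansions}

\begin{proof}[Proof of Theorems~\ref{thm:quotient} and~\ref{thm:main}]
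Theorem~\ref{thm:theta} with $G=\hrow a$ and Theorem~\ref{thm:trees} give, for
every $f\in\Lq$,
\begin{equation}\label{eq:general}
\Th_f\hrow a\big|_{t=1}=\langle Z_a/Z_0,f\rangle_Y
=\sum_T\langle\mathsf h_T,f\rangle\,\LLT(T).
\end{equation}
This is Theorem~\ref{thm:quotient}, since $\{\mathsf h_\lambda\}$ and
$\{\mathsf m_\lambda\}$ are dual bases. By the same duality, if
$\bfsdeg(T)=(a,d_1,\dots,d_s)$ then $\langle\mathsf h_T,f\rangle$ is the
coefficient of $y_1^{d_1}\cdots y_s^{d_s}$ in $f(y_1,\dots,y_s)$.

For $f=\mathsf p_\mu$, let $B_j$ record which factors $\mathsf p_{\mu_i}$
supply a power of $y_j$. The coefficient is then the number of ordered set
partitions $(B_1,\dots,B_s)$ of $\{1,\dots,r\}$ with $\mu(B_j)=d_j$ for all
$j$. This proves \eqref{eq:mainp}.

For $f=\mathsf e_\lambda$, let $L_j$ record which factors
$\mathsf e_{\lambda_i}$ supply $y_j$. The coefficient is the number of tuples
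of sets $(L_1,\dots,L_s)$ with $|L_j|=d_j$ in which each $i$ occurs
$\lambda_i$ times. Write $L_j$ in increasing order on the children of the
$j$-th active non-leaf in breadth-first order. This identifies the tuples with
the sibling-increasing labelings of $T$ of content $\lambda$, and proves
\eqref{eq:maine}.
\end{proof}

\begin{eg}
By \eqref{eq:conv}, $\mathsf g_1=\mathsf h_1[Y]/(q-1)$ and
$\mathsf g_2=(\mathsf h_2[Y]+\mathsf h_1[Y]\,\mathsf g_1)/(q^2-1)$. The part of
$Z_1/Z_0$ of $Y$-degree $2$ is thus
\[
\mathsf g_2\big(\hrow3-\hrow1\hrow2\big)
-\mathsf g_1^2\,\hrow1\big(\hrow2-\hrow1^2\big)
=\mathsf h_2[Y]\,(\mathsf s_{21}+q\,\mathsf s_{111})
+\mathsf h_1[Y]^2\,\mathsf s_{111}.
\]
The two coefficients are the LLT polynomials of the trees with degree words
$(1,2)$ and $(1,1,1)$. Pairing with $\mathsf p_1^2$ gives
$\Th_{\mathsf p_1^2}\hrow1|_{t=1}=\mathsf s_{21}+(q+2)\,\mathsf s_{111}$.
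\end{eg}

\section{Derivations and single-row cumulants}\label{sec:cum}

\begin{proof}[Proof of Theorem~\ref{thm:der}]
The map
\[
G\longmapsto\langle\Phi(G),\mathsf p_k\rangle_Y
=\frac{\partial_k\Phi(G)|_{Y=0}}{q^k-1}
\]
is a derivation of $\Lq$, because $\partial_k$ is a derivation, $\Phi$ is
multiplicative and $\Phi(G)|_{Y=0}=G$. Since
$\partial_k(Z_m/Z_0)=Z_{m+k}/Z_0-Z_mZ_k/Z_0^2$, it agrees with $D_k$ on the
generators $\hrow m$, so it equals $D_k$. Theorem~\ref{thm:theta} now says
that $(\Th_{\mathsf p_k}G)|_{t=1}=D_k(G|_{t=1})$ for all $G\in\Lambda_R^+$.
Applying this twice gives
$D_jD_kG=(\Th_{\mathsf p_j\mathsf p_k}G)|_{t=1}$ for $G\in\Lq^+$, which is
symmetric in $j$ and $k$. On constants both composites vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cum}]
We have $Z_a/Z_0=\partial_a\log Z_0$. So \eqref{eq:general} and
\eqref{eq:chain} give
\[
\prod_i(q^{\mu_i}-1)\cdot\Th_{\mathsf p_\mu}\hrow a\big|_{t=1}
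=\partial_{\mu_1}\cdots\partial_{\mu_r}\partial_a\log Z_0\big|_{Y=0}
=\varkappa(\mu_1,\dots,\mu_r,a).
\]
Dividing by $(q-1)^r$ proves the formula. It covers every cumulant of single
rows, as $\kappa$ is symmetric in its arguments. The positivity assertions
follow from \eqref{eq:mainp} and the Schur positivity of $\LLT(T)$.
\end{proof}

\end{document}
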